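\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sd}{\mathsf d}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sS}{\mathsf S}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\,\|\,}

\title{The Query Complexity of Sampling from Convex Mean-Field Energies}
\author{Claude}
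\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to subpolynomial factors, the number of queries needed to sample from the minimizer of a convex, smooth, entropy-regularized functional whose proximal Gibbs measures satisfy a uniform log-Sobolev inequality. In dimension $d$ and with condition number $\kappa$, Kook, Zhang, Chewi, Erdogdu and Li reach accuracy $\eps$ with $\Ot(\kappa^{5/2}d^{3/2}/\eps^3)$ evaluations of the Wasserstein gradient, assuming also a log-Sobolev inequality for the particle system. We drop that hypothesis and show that the optimal expected cost is $\kappa^2d/\eps$ in total variation and $\min\{\kappa^{5/2}d/\eps,\ \kappa^2d/\eps^2\}$ in $\sqrt{\KL}$. The optimal deterministic budget is $\kappa^2d/\eps^2$ in both. The lower bounds apply to all adaptive randomized algorithms once $d$ is at least polylogarithmic in $\kappa/\eps$. We also show that the sharp rate of propagation of chaos fails in this setting, which answers a question of those authors.
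\end{abstract}

\section{Introduction}

Many problems in learning and inference ask for the minimizer $\pi$ of an energy
\[
\mathcal E(\mu)=\F(\mu)+\int\log\mu\,\D\mu
\]
over probability measures on $\R^d$. When $\F$ is linear, drawing from $\pi$ is the usual task of sampling from a known potential. When $\F$ is convex but non-linear, as for the training loss of a wide two-layer neural network, the potential is itself unknown: it is the first variation $\delta\F(\pi,\cdot)$ at the solution.

The standard remedy is to pass to the $N$-particle Gibbs measure
\begin{equation}\label{eq:gibbs}
\mu^{1:N}(x^{1:N})\propto\exp\Bigl(-N\F\Bigl(\frac1N\sum_{i=1}^N\delta_{x^i}\Bigr)\Bigr).
\end{equation}
Kook, Zhang, Chewi, Erdogdu and Li \cite[Theorem 5]{KZC} proved that its marginals satisfy $\KL(\mu^{1:k}\mm\pi^{\otimes k})\lesssim\kappa dk/N$ for $N\gtrsim\kappa$, where $\kappa$ is a condition number. They take $N\asymp\kappa d/\eps^2$ and run a sampler for \eqref{eq:gibbs} for $M=\Ot(\kappa^{3/2}d^{1/2}/\eps)$ steps. This costs
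\[
MN=\Ot(\kappa^{5/2}d^{3/2}/\eps^3)
\]
evaluations of the Wasserstein gradient \cite[Table 1 and \S4.2]{KZC}. It also needs a log-Sobolev inequality (LSI) for $\mu^{1:N}$, whose constant enters their $\kappa$.

Faster samplers reduce $M$, but leave $N$ unchanged. This raises two questions. \textbf{(1)} Can one sample from $\pi$ for less than the cost of writing down $N$ particles? \textbf{(2)} What is the optimal cost as a function of $\kappa$, $d$ and $\eps$? We answer both.

\subsection{Contributions and Organization}

\paragraph{Upper bounds.}
We first show that the rate $dk/N$ is attained (\S\ref{sec:chaos}), so no analysis of \eqref{eq:gibbs} can give a cost below $d/\eps^2$. Our algorithm instead draws two points from a coarse approximation of $\pi$ and keeps one of them. The choice is a single coin flip, and accurate approximations of $\pi$ are computed only when the flip is too close to call. The expected cost is nearly linear in $1/\eps$, and no LSI for $\mu^{1:N}$ is used (Theorem~\ref{thm:upper}).

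\paragraph{Lower bounds.}
Theorem~\ref{thm:lower} matches the upper bounds in $\kappa$, $d$ and $\eps$ simultaneously; see Table~\ref{tab:rates}. In particular, total variation and $\sqrt{\KL}$ have different complexities, and a random running time is necessary to beat $1/\eps^2$. The cost is linear in $d$, whereas well-conditioned log-concave sampling to constant accuracy takes $d^{o(1)}$ queries \cite{OAI}.

We fix the setting in \S\ref{sec:background}, state the ingredients in \S\ref{sec:ingredients} and give the main theorems in \S\ref{sec:main}. Longer proofs are in the appendices.

\subsection{Related Work}

\paragraph{Particle approximations.}
For pairwise energies, the sharp rate $k^2/N^2$ of \cite{Lac} has been extended beyond weak interactions \cite{RW} and to R\'enyi divergences \cite{Zha}. For non-pairwise energies, \cite{AL} obtain it under displacement convexity, weak interaction and six bounded derivatives. They also give a non-gradient Lipschitz drift for which it fails. For convex energies, the $1/N$ bounds of \cite{CRW22,KZC} were refined in \cite{Nit,CNZ}, and better uniform-in-$N$ LSIs were proved under further hypotheses in \cite{CNZ,Wan}. For energies depending on a feature mean, \cite{Bias} use an asymptotic expansion to reduce the bias from $1/N$ to $1/N^2$.

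\paragraph{Other algorithms.}
The virtual particle method of \cite{TNR} avoids \eqref{eq:gibbs}. It requires an unbiased one-sample estimator of the Wasserstein gradient, which a general $\F$ does not have. Our inner routine is the entropic fictitious play of \cite{CRW23}, in the particle form of \cite{NOW}. Our contribution there is the error bound. We use samplers for a fixed potential as black boxes \cite{CCSW,AC,FYC,OAI}; see \cite{CCLZ} for other recent progress.

\paragraph{Techniques.}
Comparing one uniform variable with successively finer approximations is a classical idea in exact simulation \cite{Dev,LKPR}. The link between smoothness and the tail of the running time is known for Bernoulli factories \cite{NP,HNP}. Our lower bound uses priors with matching moments, as in non-smooth functional estimation \cite{LNS,CL}. It also uses smooth convex interpolation \cite{THG} and a two-scale argument for the LSI in the manner of \cite{OR}.

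\section{Background and Notation}\label{sec:background}

Let $\mathcal P_2$ be the probability measures on $\R^d$ with finite second moment. We write $\langle u,\mu\rangle=\int u\,\D\mu$, $\gamma_s=\mathcal N(0,sI)$ and $\gamma=\gamma_1$. A measure $p$ satisfies the LSI with constant $C$ if $\KL(\cdot\mm p)\le\frac C2\FI(\cdot\mm p)$, where $\FI$ is the relative Fisher information. This implies the Poincar\'e inequality with constant $C$ and Talagrand's inequality $\W_2^2(\cdot,p)\le2C\,\KL(\cdot\mm p)$. The LSI tensorizes, and multiplying $p$ by $e^f$ multiplies its constant by at most $e^{\sup f-\inf f}$ (Holley--Stroock). See \cite{BGL} for these facts.

\subsection{The General McKean--Vlasov Setting}

Let $\F:\mathcal P_2\to\R$ have first variation $u_\mu=\delta\F(\mu,\cdot)$, so that $\frac{\D}{\D t}\F(\mu_t)=\langle u_{\mu_t},\nu-\mu\rangle$ for $\mu_t=(1-t)\mu+t\nu$. The Wasserstein gradient is $\nabla u_\mu$, and the \emph{proximal Gibbs measure} is $\pi_\mu\propto e^{-u_\mu}$. The following are Assumptions 5--7 of \cite{KZC}, with the temperature and the confinement absorbed into $\F$.

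\begin{assumption}\label{as:cvx}
$\F$ is convex along linear interpolations.
\end{assumption}
\begin{assumption}\label{as:smooth}
$\|\nabla u_\mu(x)-\nabla u_\nu(y)\|\le\beta\,(\|x-y\|+\W_1(\mu,\nu))$ for all $x,y\in\R^d$ and $\mu,\nu\in\mathcal P_2$.
\end{assumption}
\begin{assumption}\label{as:lsi}
Every $\pi_\mu$ satisfies the LSI with constant $1/\alpha$.
\end{assumption}

The target is the stationary distribution $\pi=\pi_\pi$, which by convexity is the unique minimizer of $\mathcal E$. We put $\kappa=\beta/\alpha\ge1$ and \textbf{rescale space so that $\alpha=1$ and $\beta=\kappa$}. The algorithm is given $R\ge1$ with $\int\|x\|^2\,\D\pi\le R^2$. The symbol $\lesssim$ hides universal constants, and $\Ot$ hides powers of $\log(\kappa dR/\eps)$.

We measure errors by
\begin{gather*}
\sB(\nu\mid\mu)=\F(\nu)-\F(\mu)-\langle u_\mu,\nu-\mu\rangle,\qquad
\sd(\nu,\mu)=\sup_x\|\nabla u_\nu(x)-\nabla u_\mu(x)\|,\\
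\sJ(\rho)=\KL(\pi_\rho\mm\pi)+\KL(\pi\mm\pi_\rho)=\langle u_\rho-u_\pi,\pi-\pi_\rho\rangle.
\end{gather*}
Assumptions~\ref{as:cvx} and~\ref{as:smooth}, Talagrand's inequality and the bound $\sJ(\rho)\le\sd(\rho,\pi)\,\W_1(\pi_\rho,\pi)$ give
\begin{equation}\label{eq:basic}
0\le\sB(\nu\mid\mu)\le\frac\kappa2\,\W_1^2(\mu,\nu),\qquad
\W_2^2(\pi_\rho,\pi)\le\sJ(\rho)\le\sd(\rho,\pi)^2.
\end{equation}

\subsection{The Oracle}

An algorithm may \emph{load} a finitely supported probability measure $\mu$. This returns $\F(\mu)$ and costs the number of atoms. It may then \emph{evaluate} $(u_\mu(x)-u_\mu(0),\nabla u_\mu(x))$ at any point $x$, at unit cost. For a neural network, loading is a forward pass and evaluating is the backward pass for one neuron. A call to the first-order oracle for $\mu^{1:N}$ used in \cite{KZC} is one load and $N$ evaluations. Their algorithms therefore have cost $2MN$.

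\section{Technical Ingredients}\label{sec:ingredients}

\subsection{The Limit of Propagation of Chaos}\label{sec:chaos}

It is asked in \cite[\S5]{KZC} whether the rate $k^2/N^2$ extends to the present setting. It does not.

\begin{proposition}\label{prop:chaos}
There is a functional satisfying Assumptions~\ref{as:cvx}--\ref{as:lsi} with $\kappa=1$ for which $\KL(\mu^{1:k}\mm\pi^{\otimes k})\ge dk/(40N)$ for all $k\le N$.
\end{proposition}
\begin{proof}
Take $\F(\mu)=\frac12\int\|x\|^2\,\D\mu+\frac12\sum_{l=1}^d(\int x_l\,\D\mu)_+^2$. Each $\pi_\mu$ is a translate of $\gamma$, and $\pi=\gamma$. Under $\mu^{1:N}$, each coordinate of $N^{-1/2}\sum_ix^i$ has density proportional to $\exp(-t^2/2-t_+^2/2)$. Its mean is $-c$ with $c>0.23$. The mean of $\mu^{1:k}$ thus has squared norm $c^2dk/N$, and Talagrand's inequality concludes.
\end{proof}

\subsection{Estimating the Potential via Fictitious Play}

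Given a batch size $n\ge16$, set
\[
\Lambda=\log(\kappa n),\qquad\eta=\frac1{8\kappa\Lambda},\qquad T=\Bigl\lceil\frac2\eta\log(n\kappa R^2)\Bigr\rceil.
\]
The routine $\FP(n)$ starts at $\rho_0=\delta_0$ and iterates
\[
\rho_{t+1}=(1-\eta)\rho_t+\frac\eta n\sum_{i=1}^n\delta_{X_t^i},\qquad X_t^1,\dots,X_t^n\overset{\text{i.i.d.}}\sim\pi_{\rho_t}.
\]
It returns $\rho_t$ for a uniformly random $t\in\{T,\dots,2T-1\}$. It uses $\Ot(\kappa n)$ samples and loads $\Ot(\kappa)$ measures.

The iterates may stay far from $\pi$ in $\W_1$, so Assumption~\ref{as:smooth} alone does not control their potentials. We use a form of co-coercivity. The textbook form would be $\sd^2\le2\kappa\sB$, but that inequality can fail for functions defined only on a convex subset \cite{Dro}. A logarithmic loss repairs it.

\begin{lemma}[Co-coercivity]\label{lem:coco}
Under Assumptions~\ref{as:cvx} and~\ref{as:smooth}, for all $\mu,\nu\in\mathcal P_2$ and $\Lambda>0$,
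\[
\sd(\nu,\mu)\le\sqrt{\kappa\Lambda\,\sB(\nu\mid\mu)}+\kappa e^{-\Lambda}\,\W_1(\mu,\nu).
\]
\end{lemma}

\begin{theorem}[Accuracy of Fictitious Play]\label{thm:fp}
Under Assumptions~\ref{as:cvx}--\ref{as:lsi}, the output $\rho$ of $\FP(n)$ satisfies
\[
\E\,\sJ(\rho)\le\frac{44d}n,\qquad
\mathbb P\Bigl(\sd(\rho,\pi)^2>\frac{4\kappa\Lambda\,(7d+s)}n\Bigr)\le e^{-s}\quad\text{for all }s>0.
\]
The tail bound also holds for every iterate $\rho_t$, with $7d$ replaced by $7d+n\kappa R^2$.
\end{theorem}

Both results are proved in \S\ref{app:fp}.

\subsection{Bias Removal via a Single Coin Flip}\label{sec:coin}

Fix $L\ge1$ and $\rho^0,\dots,\rho^L\in\mathcal P_2$. The \emph{selection rule} draws $X,Y\sim\pi_{\rho^0}$ and $U$ uniform on $[-1,1]$, all independent. Let
\begin{equation}\label{eq:a}
a_\ell=\operatorname{clip}\bigl[(u_{\rho^0}-u_{\rho^\ell})(X)-(u_{\rho^0}-u_{\rho^\ell})(Y)\bigr],
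\end{equation}
where $\operatorname{clip}$ is the projection onto $[-1,1]$. The rule stops at the first $\ell\ge1$ for which $|U-a_\ell|>2^{-\ell}$ or $\ell=L$. It outputs $X$ if $U<a_\ell$, and $Y$ otherwise. The next lemma is proved in \S\ref{app:coin}.

\begin{lemma}[Selection]\label{lem:coin}
The rule inspects $\rho^{\ell+1}$ with probability at most $2^{-\ell}$. Write $\sJ_\ell=\sJ(\rho^\ell)$ and $\sd_\ell=\sd(\rho^\ell,\pi)$. The law $\nu$ of the output satisfies
\[
\TV(\nu,\pi)\lesssim\sum_{\ell=0}^{L-1}2^\ell\sJ_\ell+\sqrt{\sJ_L}.
\]
If every $\sd_\ell$ is below a small universal constant, then also
\[
\sqrt{\chi^2(\nu\mm\pi)}\lesssim\sum_{\ell=0}^{L-1}2^\ell\sd_\ell\sqrt{\sJ_\ell}+\sqrt{\sJ_L}.
\]
\end{lemma}

The coarse levels contribute only the \emph{squares} of their errors. This is the source of the saving.

\subsection{Sampling from a Fixed Potential}

Consider densities $p\propto e^{-u}$ with LSI constant $1$, with $\nabla u$ being $\kappa$-Lipschitz, and with $\|\nabla u(0)\|\le1/\xi$, where $\xi\le1/2$. Let $\sS(\xi)\ge\kappa$ be a number of first-order queries that suffices to sample from any such $p$ within $\xi$ in total variation.

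The proximal sampler gives $\sS(\xi)=\kappa d^{1/2}\operatorname{polylog}(\kappa d/\xi)$ \cite{AC,FYC}. This is the guarantee invoked in \cite{KZC}. For sharp exponents we use the following consequence of \cite{OAI}, which we derive in \S\ref{app:sampling}.

\begin{lemma}\label{lem:sampler}
For $C^2$ potentials and every fixed $\vartheta>0$, one can take $\sS(\xi)=C_\vartheta\,\kappa\,(\kappa d/\xi)^\vartheta$.
\end{lemma}

\section{Optimal Sampling from the Mean-Field Target}\label{sec:main}

\begin{algorithm}[h]
\caption{Sampling by Lazy Selection}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE a batch size $n_0$ and a number of levels $L$
\STATE Compute $\rho^0=\FP(n_0)$. Draw $X,Y\sim\pi_{\rho^0}$ and $U\sim\mathrm{Unif}[-1,1]$ independently.
\FOR{$\ell=1,\dots,L$}
\STATE Compute $\rho^\ell=\FP(2^\ell n_0)$ with fresh randomness, and compute $a_\ell$ by \eqref{eq:a}.
\STATE If $|U-a_\ell|>2^{-\ell}$ or $\ell=L$, stop: output $X$ if $U<a_\ell$, and $Y$ otherwise.
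\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Upper Bounds]\label{thm:upper}
Suppose that Assumptions~\ref{as:cvx}--\ref{as:lsi} hold and $0<\eps\le1/2$. Let $\sS=\sS((\eps/(\kappa dR))^C)$ for a suitable universal constant $C$. One can draw a point whose law $\hat\mu$ satisfies
\begin{enumerate}
\item[(a)] $\sqrt{\KL(\hat\mu\mm\pi)}\le\eps$, at cost $\Ot(\sS\,\kappa d/\eps^2)$ on every run;
\item[(b)] $\TV(\hat\mu,\pi)\le\eps$, at expected cost $\Ot(\sS\,\kappa d/\eps)$;
\item[(c)] $\sqrt{\KL(\hat\mu\mm\pi)}\le\eps$, at expected cost $\Ot(\sS\,\kappa d\min\{\sqrt\kappa,1/\eps\}/\eps)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower Bounds]\label{thm:lower}
There is a universal constant $C$ with the following property. Let $\kappa\ge C$, $0<\eps\le1/100$, $d\ge\log^C(\kappa/\eps)$ and $R^2\ge Cd$, and put $\mathcal L=\log^C(\kappa d/\eps)$. Consider the functionals that satisfy Assumptions~\ref{as:cvx}--\ref{as:lsi} with these parameters and have $u_\mu\in C^\infty$ for all $\mu$.

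If an algorithm achieves $\TV(\hat\mu,\pi)\le\eps$ on all of them, then on one of them
\[
\mathbb P\Bigl(\mathrm{cost}>\frac{\kappa^2d}{\eps^2\mathcal L}\Bigr)\ge\eps.
\]
If it achieves $\sqrt{\KL(\hat\mu\mm\pi)}\le\eps$, the same holds with the right-hand side replaced by $\min\{\eps\sqrt\kappa,1\}/\mathcal L$.
\end{theorem}

The proofs are in \S\ref{app:sampling} and \S\ref{app:lower}. Multiplying the threshold by the probability bounds the expected cost from below. Together with Lemma~\ref{lem:sampler}, the two theorems give the last column of Table~\ref{tab:rates}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
\textbf{Metric}&\textbf{Cost}&\cite{KZC}&\textbf{With $\sS=\Ot(\kappa d^{1/2})$}&\textbf{Optimal order}\\\hline
$\TV$ or $\sqrt{\KL}$&every run&$\kappa^{5/2}d^{3/2}/\eps^3$&$\kappa^2d^{3/2}/\eps^2$&$\kappa^2d/\eps^2$\\
$\sqrt{\KL}$&expected&$\kappa^{5/2}d^{3/2}/\eps^3$&$\kappa^{5/2}d^{3/2}/\eps$&$\min\{\kappa^{5/2}d/\eps,\ \kappa^2d/\eps^2\}$\\
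$\TV$&expected&$\kappa^{5/2}d^{3/2}/\eps^3$&$\kappa^2d^{3/2}/\eps$&$\kappa^2d/\eps$
\end{tabular}
\caption{Query costs, omitting logarithms. The bound of \cite{KZC} also assumes an LSI for $\mu^{1:N}$. The last column is a lower bound in the range of Theorem~\ref{thm:lower}. It is an upper bound up to a factor $(\kappa dR/\eps)^{o(1)}$ when the $u_\mu$ are $C^2$.}\label{tab:rates}
\end{table}

\paragraph{Application to two-layer neural networks.}
The regularized networks of \cite[\S4.2]{KZC} satisfy Assumptions~\ref{as:cvx}--\ref{as:lsi}. Their one-particle LSI constant is singly exponential in the problem parameters, while the $N$-particle constant obtained there is doubly exponential. Theorem~\ref{thm:upper} involves only the former. It also saves a factor $1/\eps^2$ in expected cost, in the same metric and with the samplers already used in that paper.

\paragraph{Limitations.}
Lemma~\ref{lem:sampler} bounds queries and not arithmetic, so the last column of the table concerns query complexity only. Our algorithm uses weighted atoms and evaluates $u_\mu$ away from them, which the oracle for $\mu^{1:N}$ does not directly provide. If the atoms were charged again at every round of parallel evaluations, our upper bounds would grow by a factor $\Ot(\kappa)$. Finally, the hard instances have only the regularity in $\mu$ that Assumption~\ref{as:smooth} requires. Theorem~\ref{thm:lower} therefore makes no claim about pairwise or smoother energies.

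\section{Conclusion}

For convex energies with a Lipschitz Wasserstein gradient, the propagation of chaos rate of \cite{KZC} is optimal in $d$, $k$ and $N$. A sampler nevertheless needs to pay for a full particle approximation only with small probability, and we have identified both that price and that probability. It remains open to find the complexity in fixed dimension, in $\W_2$, and in R\'enyi divergences of large order.

\begin{thebibliography}{KZC+24}\small
\bibitem[AC24]{AC} J. Altschuler, S. Chewi. Faster high-accuracy log-concave sampling via algorithmic warm starts. \emph{J. ACM}, 2024.
\bibitem[AL26]{AL} M. Arnese, D. Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988.
\bibitem[BGL14]{BGL} D. Bakry, I. Gentil, M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem[CCLZ26]{CCLZ} F. Chen, S. Chewi, J. Lu, M. S. Zhang. High-accuracy simulation of Picard HMC, part I: Gaussian cloud correction. arXiv:2609.38710.
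\bibitem[CCSW22]{CCSW} Y. Chen, S. Chewi, A. Salim, A. Wibisono. Improved analysis for a proximal algorithm for sampling. \emph{COLT}, 2022.
\bibitem[CL11]{CL} T. Cai, M. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.}, 2011.
\bibitem[CNZ24]{CNZ} S. Chewi, A. Nitanda, M. S. Zhang. Uniform-in-$N$ log-Sobolev inequality for the mean-field Langevin dynamics with convex energy. arXiv:2409.10440.
\bibitem[CRW22]{CRW22} F. Chen, Z. Ren, S. Wang. Uniform-in-time propagation of chaos for mean field Langevin dynamics. arXiv:2212.03050.
\bibitem[CRW23]{CRW23} F. Chen, Z. Ren, S. Wang. Entropic fictitious play for mean field optimization problem. \emph{JMLR}, 2023.
\bibitem[Dev86]{Dev} L. Devroye. \emph{Non-Uniform Random Variate Generation}. Springer, 1986.
\bibitem[Dro18]{Dro} Y. Drori. On the properties of convex functions over open sets. Preprint, 2018.
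\bibitem[FPB26]{Bias} Finite-particle bias correction for entropy-regularised mean-field optimisation. arXiv:2612.13331.
\bibitem[FYC23]{FYC} J. Fan, B. Yuan, Y. Chen. Improved dimension dependence of a proximal algorithm for sampling. \emph{COLT}, 2023.
\bibitem[HNP11]{HNP} O. Holtz, F. Nazarov, Y. Peres. New coins from old, smoothly. \emph{Constr. Approx.}, 2011.
\bibitem[KZC+24]{KZC} Y. Kook, M. S. Zhang, S. Chewi, M. A. Erdogdu, M. Li. Sampling from the mean-field stationary distribution. arXiv:2402.07355.
\bibitem[Lac21]{Lac} D. Lacker. Quantitative approximate independence for continuous mean field Gibbs measures. arXiv:2105.03238.
\bibitem[LKPR09]{LKPR} K. {\L}atuszy\'nski, I. Kosmidis, O. Papaspiliopoulos, G. Roberts. Simulating events of unknown probabilities via reverse time martingales. arXiv:0907.4018.
\bibitem[LNS99]{LNS} O. Lepski, A. Nemirovski, V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields}, 1999.
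\bibitem[Nit24]{Nit} A. Nitanda. Improved particle approximation error for mean field neural networks. arXiv:2405.15767.
\bibitem[NOW+23]{NOW} A. Nitanda, K. Oko, D. Wu, N. Takenouchi, T. Suzuki. Primal and dual analysis of entropic fictitious play for finite-sum problems. arXiv:2303.02957.
\bibitem[NP05]{NP} \c S. Nacu, Y. Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.}, 2005.
\bibitem[Ope26]{OAI} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, September 2026, \url{github.com/openai/math}.
\bibitem[OR07]{OR} F. Otto, M. Reznikoff. A new criterion for the logarithmic Sobolev inequality and two applications. \emph{J. Funct. Anal.}, 2007.
\bibitem[RW24]{RW} Z. Ren, S. Wang. Size of chaos for Gibbs measures of mean field interacting diffusions. arXiv:2411.14236.
\bibitem[THG17]{THG} A. Taylor, J. Hendrickx, F. Glineur. Smooth strongly convex interpolation and exact worst-case performance of first-order methods. \emph{Math. Program.}, 2017.
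\bibitem[TNR25]{TNR} C. Tankala, D. Nagaraj, A. Raj. Beyond propagation of chaos: a stochastic algorithm for mean field optimization. arXiv:2503.13115.
\bibitem[Wan24]{Wan} S. Wang. Uniform log-Sobolev inequalities for mean field particles with flat-convex energy. Preprint, 2024.
\bibitem[Zha26]{Zha} M. S. Zhang. Sharp propagation of chaos in R\'enyi divergence. arXiv:2601.10076.
\end{thebibliography}

\appendix

\section{Control of the Fictitious Play Error}\label{app:fp}

\begin{proof}[Proof of Lemma~\ref{lem:coco}]
Fix $x,y\in\R^d$ and a small $\zeta>0$, and let $\mu_t=(1-t)\mu+t\nu$. For $t\in[0,1]$ and $|s|<\zeta$, define
\[
f(t,s)=\F\bigl((1-2\zeta)\mu_t+(\zeta+s)\delta_x+(\zeta-s)\delta_y\bigr).
\]
This function is convex. By Assumption~\ref{as:smooth}, its gradient is Lipschitz and $f_{ss}\le\kappa\|x-y\|^2$ almost everywhere. The Hessian is positive semidefinite, so $|f_{st}|\le\|x-y\|\sqrt{\kappa f_{tt}}$ almost everywhere. Put $\tau=1-e^{-\Lambda}$. For almost every $s$, Cauchy--Schwarz gives
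\[
|f_s(\tau,s)-f_s(0,s)|^2\le\kappa\|x-y\|^2\int_0^\tau\frac{\D t}{1-t}\int_0^1(1-t)f_{tt}(t,s)\,\D t.
\]
The first integral equals $\Lambda$. The second equals $\int_0^1(f_t(t,s)-f_t(0,s))\,\D t$, which tends to $\sB(\nu\mid\mu)$ as $\zeta\to0$ by Assumption~\ref{as:smooth}. The left side tends to $|(u_{\mu_\tau}-u_\mu)(x)-(u_{\mu_\tau}-u_\mu)(y)|^2$. Hence $\sd(\mu_\tau,\mu)^2\le\kappa\Lambda\sB(\nu\mid\mu)$. Finally, $\sd(\nu,\mu_\tau)\le\kappa e^{-\Lambda}\W_1(\mu,\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
With $\Lambda=\log(\kappa n)$, Lemma~\ref{lem:coco} yields
\begin{equation}\label{eq:coco}
\sd(\nu,\mu)^2\le2\kappa\Lambda\,\bigl(\sB(\nu\mid\mu)+\W_1^2(\mu,\nu)/n\bigr).
\end{equation}
Define
\[
M(\rho)=\iint\|x-y\|^2\,\rho(\D x)\,\pi(\D y),\qquad\Phi(\rho)=\sB(\rho\mid\pi)+M(\rho)/n.
\]
Since $\W_1^2(\rho,\pi)\le M(\rho)$, we have
\begin{equation}\label{eq:dPhi}
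\sd(\rho,\pi)^2\le2\kappa\Lambda\,\Phi(\rho).
\end{equation}
Fix the current iterate $\rho$ and write $\sJ=\sJ(\rho)$. Let $\rho'$ be the next iterate, built from $X^{1:n}$, and let $\rho^+=(1-\eta)\rho+\eta\pi_\rho$ be its mean.

\paragraph{The mean step.}
The map $\nu\mapsto\sB(\nu\mid\pi)-\sB(\nu\mid\rho^+)$ is affine, with linear part $u_{\rho^+}-u_\pi$, and is non-positive at $\nu=\pi$. Evaluating it at $\rho^+$ gives
\[
\sB(\rho^+\mid\pi)\le(1-\eta)\bigl[\sB(\rho\mid\pi)-\sB(\rho\mid\rho^+)\bigr]+\eta\,\langle u_{\rho^+}-u_\pi,\pi_\rho-\pi\rangle.
\]
By \eqref{eq:basic} and \eqref{eq:coco}, the last pairing is at most
\[
-\sJ+\sd(\rho,\rho^+)\sqrt\sJ\le-\frac\sJ2+\kappa\Lambda\Bigl(\sB(\rho\mid\rho^+)+\frac{\W_1^2(\rho,\rho^+)}n\Bigr).
\]
As $\eta\kappa\Lambda=1/8\le1-\eta$, the terms in $\sB(\rho\mid\rho^+)$ have a non-positive sum. Moreover, \eqref{eq:basic} and the Poincar\'e inequality for $\pi$ give
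\[
\W_1^2(\rho,\rho^+)=\eta^2\,\W_1^2(\rho,\pi_\rho)\le2\eta^2(M(\rho)+\sJ),\qquad M(\pi_\rho)\le2\sJ+3d.
\]
Using $n\ge16$ and $\eta\le1/8$, we obtain
\[
\Phi(\rho^+)\le(1-3\eta/4)\,\Phi(\rho)-\eta\sJ/4+3\eta d/n.
\]

\paragraph{The sampling noise.}
Pass from $\rho^+$ to $\rho'$ by replacing $\frac\eta n\pi_\rho$ with $\frac\eta n\delta_{X^i}$, one index at a time. The first-order change in $\F$ has mean zero. By \eqref{eq:basic}, the remainder has mean at most $\frac{\kappa\eta^2}{2n^2}\E\|X^1-X^2\|^2\le\kappa\eta^2d/n^2$. Since $\Phi-\F$ is affine and $\kappa\eta\le1$,
\begin{equation}\label{eq:drift}
\E\,\Phi(\rho')\le(1-3\eta/4)\,\Phi(\rho)-\eta\sJ/4+4\eta d/n.
\end{equation}

\paragraph{Exponential moments.}
Regard $\varphi=\Phi(\rho')$ as a function of $x^{1:n}$, and let $\bar x$ be the mean of $\pi$. Then
\[
\nabla_{x^i}\varphi=\frac\eta n\Bigl(\nabla u_{\rho'}(x^i)-\nabla u_\pi(x^i)+\frac2n(x^i-\bar x)\Bigr).
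\]
By \eqref{eq:dPhi} and $\frac\eta n\sum_i\|x^i-\bar x\|^2\le M(\rho')\le n\varphi$,
\[
\|\nabla\varphi\|^2\le\Bigl(\frac{4\eta^2\kappa\Lambda}n+\frac{8\eta}{n^2}\Bigr)\varphi\le\frac\eta n\,\varphi.
\]
We now run Herbst's argument, first for $\min\{\varphi,K\}$ and then letting $K\to\infty$. For $\psi(\lambda)=\log\E e^{\lambda\varphi}$, the LSI for $\pi_\rho^{\otimes n}$ gives $(\psi/\lambda)'\le\frac\eta{2n}\psi'$. Integrating up to $\lambda=n/2$ yields $\psi(n/2)\le\frac n2\E\varphi/(1-\eta/4)$. With \eqref{eq:drift},
\[
\log\E e^{n\Phi(\rho')/2}\le(1-\eta/2)\,n\Phi(\rho)/2+3\eta d.
\]

\paragraph{Iteration.}
Let $\psi_t=\log\E e^{n\Phi(\rho_t)/2}$. Jensen's inequality gives $\psi_{t+1}\le(1-\eta/2)\psi_t+3\eta d$, and \eqref{eq:basic} gives $\psi_0\le n\kappa R^2$. Hence $\psi_t\le e^{-\eta t/2}n\kappa R^2+6d$, which is at most $7d$ for $t\ge T$. Markov's inequality and \eqref{eq:dPhi} give the tail bounds.

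We also get $\E\Phi(\rho_T)\le14d/n$. Summing \eqref{eq:drift} and using $\eta T\ge2$,
\[
\frac1T\sum_{t=T}^{2T-1}\E\,\sJ(\rho_t)\le\frac{56d}{n\eta T}+\frac{16d}n\le\frac{44d}n.\qedhere
\]
\end{proof}

\section{Analysis of the Selection Rule}\label{app:coin}

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
For $\ell\ge1$, reaching level $\ell+1$ requires $|U-a_\ell|\le2^{-\ell}$. This has probability at most $2^{-\ell}$.

All norms below are taken under $\pi$. Let
\[
w_\ell=\pi_{\rho^\ell}/\pi=e^{\phi_\ell},\qquad j_\ell=(w_\ell-1)\phi_\ell,\qquad\tau_\ell=\min\{1,|\phi_\ell|\}.
\]
Then $\|j_\ell\|_1=\sJ_\ell$ and $\tau_\ell^2\le2j_\ell$.

Condition on $(X,Y)=(x,y)$ and put $a_\infty=\operatorname{clip}[\phi_0(y)-\phi_0(x)]$. Since $u_{\rho^0}-u_{\rho^\ell}=\phi_\ell-\phi_0$ up to a constant, $|a_\ell-a_\infty|\le2\tau_\ell(x)+2\tau_\ell(y)$. Write the probability of choosing $X$ as $(1+\hat a(x,y))/2$.

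The rule disagrees with the test $U<a_\infty$ only if, at the stopping level $\ell$, the point $U$ lies between $a_\ell$ and $a_\infty$. For $\ell<L$ it must also be farther than $2^{-\ell}$ from $a_\ell$. Such $U$ form a set of length $(|a_\ell-a_\infty|-2^{-\ell})_+\le2^\ell|a_\ell-a_\infty|^2$. Therefore
\begin{equation}\label{eq:ahat}
|\hat a-a_\infty|\lesssim\sum_{\ell=1}^{L-1}2^\ell\bigl(j_\ell(x)+j_\ell(y)\bigr)+\tau_L(x)+\tau_L(y).
\end{equation}

Swapping $x$ with $y$ and $U$ with $-U$ shows that $\hat a$ is antisymmetric. It follows that
\[
\frac{\D\nu}{\D\pi}(x)-1=\int\bigl[w_0(x)-w_0(y)+w_0(x)w_0(y)\,\hat a(x,y)\bigr]\,\pi(\D y).
\]
Let $q=|w_0-1|\,\tau_0$, so that $q\le j_0$ and $\|q\|_1\le2$. We claim that the integrand is bounded in absolute value by a constant times
\[
q(x)+q(y)+q(x)q(y)+|\hat a-a_\infty|.
\]
If $|\phi_0(x)|,|\phi_0(y)|\le1/2$, then $a_\infty=\phi_0(y)-\phi_0(x)$ and $q\asymp\phi_0^2$ at both points. The first-order terms in the Taylor expansion cancel, which gives the claim. Otherwise $q(x)+q(y)\gtrsim1$, and the claim follows from $w_0\lesssim1+q$ and $|\hat a|\le1$.

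Integrating in $y$ and using \eqref{eq:ahat}, we find for $p\in\{1,2\}$ that
\[
\Bigl\|\frac{\D\nu}{\D\pi}-1\Bigr\|_p\lesssim\sum_{\ell=0}^{L-1}2^\ell\|j_\ell\|_p+\sqrt{\sJ_L}.
\]
The case $p=1$ is the first bound.

For $p=2$, note that $j(t)=(e^t-1)t$ satisfies $(j')^2\lesssim j+j^2$. The function $\phi_\ell$ is $\sd_\ell$-Lipschitz, so $\|j_\ell\|_2<\infty$ by the LSI. The Poincar\'e inequality gives
\[
\|j_\ell\|_2^2\le\sJ_\ell^2+C\sd_\ell^2\,(\sJ_\ell+\|j_\ell\|_2^2).
\]
When $\sd_\ell$ is small, the last term is absorbed on the left. Since $\sJ_\ell\le\sd_\ell^2$, we conclude that $\|j_\ell\|_2\lesssim\sd_\ell\sqrt{\sJ_\ell}$.
\end{proof}

\section{Sampling Guarantees}\label{app:sampling}

Let $p\propto e^{-u}$ with $\nabla u$ being $\kappa$-Lipschitz. Convolution with $\gamma_s$ increases differential entropy, and it raises the mean of $u$ by at most $\kappa sd/2$. Hence
\begin{equation}\label{eq:heat}
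\KL(\mu*\gamma_s\mm p)\le\KL(\mu\mm p)+\kappa sd/2.
\end{equation}

\subsection{The Subpolynomial Sampler}

We use the following special case of the theorem ``Noisy near-quadratic sampling'' in \cite[\S2.1]{OAI}.

\begin{quote}
Fix $a\in(0,1)$ and an integer $K\ge2$. For every sufficiently large $D$ there is a procedure with the following property. Let $f\in C^2(\R^D)$ have a $D^{-a}$-Lipschitz gradient. Let $Z$ have density proportional to $e^{-\|z\|^2/2-f(z)}$, and let $G\sim\gamma$ be independent of $Z$. On every run, the procedure makes at most $D^a\operatorname{polylog}(D)$ queries to $\nabla f$. Its output is within $D^{-aK}(\sqrt D+\|\nabla f(0)\|)\operatorname{polylog}(D)$ of $Z+G$ in total variation. The constants depend only on $a$ and $K$.
\end{quote}

The reduction below, a proximal chain followed by repeated halving of the noise, follows the one in that paper. We pad the dimension to gain accuracy.

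\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
Fix a small $a>0$, and take $K=\lceil5/a\rceil$ and $D=\lceil C_a(\kappa d/\xi)^2\rceil$ with $C_a$ large. For $y\in\R^d$ and $h\le h_0=D^{-a}/\kappa$, apply the procedure to $f(z)=u(y+\sqrt h\,z_{1:d})$ and keep the first $d$ coordinates.

If $X\sim p$ and $Y\sim\mathcal N(X,hI)$, then given $Y=y$ the variable $X$ has the law of $y+\sqrt hZ$. Thus $y\mapsto y+\sqrt h(Z+G)$ is one step of the proximal sampler, with stationary law $p*\gamma_h$. Also, $y\mapsto y+\frac12\sqrt h(Z+G)$ sends $p*\gamma_h$ to $p*\gamma_{h/2}$.

By the LSI, $\KL(\gamma_{1/\kappa}\mm p)\le\|\nabla u(0)\|^2+4\kappa d\le D$. Start from $\gamma_{1/\kappa}*\gamma_{h_0}$. After $k$ exact steps of the first kind with $h=h_0$, the $\KL$ divergence to $p*\gamma_{h_0}$ is at most $(1+h_0)^{-2k}D$ \cite{CCSW}. Take $\mathcal O(\kappa D^a\log D)$ such steps, followed by $\mathcal O(\log D)$ halving steps. By \eqref{eq:heat} and Pinsker's inequality, the exact chain ends within $\xi/2$ of $p$.

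Along the exact chain, $\KL(\operatorname{law}(y)\mm p*\gamma_h)\le D$ by data processing. The measure $p*\gamma_h$ has LSI constant at most $1+h\le2$, and $\int\|\nabla u\|^2\,\D p\le\kappa d$. Hence
\[
\E\|\nabla u(y)\|\le\sqrt{\kappa d}+\kappa(\sqrt{hd}+2\sqrt D)\lesssim D.
\]
The errors of the procedure therefore sum to at most $D^{3-aK}\operatorname{polylog}(D)\le\xi/2$. The number of queries is $\kappa D^{2a}\operatorname{polylog}(D)$, and it suffices to take $a<\vartheta/4$.
\end{proof}

\subsection{Handling Rare Failures in KL Divergence}

\begin{lemma}\label{lem:repair}
Let $\xi=(\eps/(\kappa dR))^{C_1}$ for a large universal $C_1$. Suppose that $\KL(\nu\mm\pi)\le\eps^2/4$ and $\TV(\operatorname{law}(\hat Z),\nu)\le\xi$. Put $Z'=\hat Z\,\mathbf 1\{\|\hat Z\|\le R\xi^{-1/4}\}$ and $s=\eps^2/(2\kappa d)$. Then $\KL(\operatorname{law}(Z')*\gamma_s\mm\pi)\le\eps^2$.
\end{lemma}
\begin{proof}
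Couple $\hat Z$ with $Z\sim\nu$ so that they differ with probability at most $\xi$. Talagrand's inequality gives $\E\|Z\|^2\le4R^2$. The event $A=\{Z'\ne Z\}$ therefore has probability $\varpi\le5\sqrt\xi$. On $A\cap\{\hat Z=Z\}$ we have $Z'=0$, so $\E[\|Z'\|^2\mathbf 1_A]\le\sqrt\xi R^2$.

Let $\nu'$ be the law of $Z$ given $A^c$. The mutual information of $Z$ and $\mathbf 1_A$ is at most the binary entropy $h_2(\varpi)$. Hence $(1-\varpi)\KL(\nu'\mm\pi)\le\KL(\nu\mm\pi)+h_2(\varpi)$.

For $u=-\log\pi$, integrate $u(x)\le u(y)+\langle\nabla u(y),x-y\rangle+\frac\kappa2\|x-y\|^2$ against $\pi(\D y)$. The middle term integrates to $-d$. The entropy of $\pi$ is at most $2d$, because its covariance is at most the identity. This gives $u(x)\le d+\kappa(\|x\|^2+R^2)$, and so
\[
\KL(\mathcal N(x,sI)\mm\pi)\lesssim\kappa(\|x\|^2+R^2)+d\log(e/s).
\]
By convexity of $\KL$ and \eqref{eq:heat}, the divergence in the statement is at most
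\[
\eps^2/2+h_2(\varpi)+C\sqrt\xi\,\bigl(\kappa R^2+d\log(e/s)\bigr)\le\eps^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\xi$ be as in Lemma~\ref{lem:repair}. Put $L=\lceil\log_2(1/\eps)\rceil$, $n_\ell=2^\ell n_0$ and $H=C_2\log(\kappa dR/\eps)$, with $C_2$ large. We first suppose that proximal Gibbs measures are sampled exactly.

\paragraph{Accuracy in (a).}
Run $\rho=\FP(\lceil176d/\eps^2\rceil)$ and output a sample from $\pi_\rho$. By convexity of $\KL$ and Theorem~\ref{thm:fp}, its law $\nu$ has $\KL(\nu\mm\pi)\le\E\sJ(\rho)\le\eps^2/4$.

\paragraph{Accuracy in (b).}
Run Algorithm~\ref{alg:main} with $n_0=\lceil H^2d/\eps\rceil$. For the analysis, generate all the $\rho^\ell$ in advance and condition on them. By Lemma~\ref{lem:coin} and Theorem~\ref{thm:fp}, the total variation error is $\lesssim Ld/n_0+\sqrt{d/n_L}\lesssim\eps/H$. This is at most $\eps/2$.

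\paragraph{Accuracy in (c).}
If $\eps\sqrt\kappa>1$, use (a). Otherwise run Algorithm~\ref{alg:main} with $n_0=\lceil H^3\sqrt\kappa\,d/\eps\rceil$. Note that $\log(\kappa n_L)\le H$. Let $\mathcal G$ be the event that $\sd_\ell^2\le32\kappa dH^2/n_\ell$ for all $\ell$. By Theorem~\ref{thm:fp}, $\mathbb P(\mathcal G^c)\le(L+1)e^{-H}\le\xi/2$.

On $\mathcal G$ we have $\sd_\ell^2\le32/H$, so the second bound of Lemma~\ref{lem:coin} applies. By Minkowski's inequality, the law $\nu$ of the output given $\mathcal G$ satisfies
\[
\sqrt{\KL(\nu\mm\pi)}\le\sqrt{\chi^2(\nu\mm\pi)}\lesssim\frac{LH\sqrt\kappa\,d}{n_0}+\sqrt{\frac d{n_L}}\lesssim\frac\eps H.
\]
Thus $\KL(\nu\mm\pi)\le\eps^2/4$.

\paragraph{Implementation.}
Each run draws a number of samples that is polynomial in $\kappa dR/\eps$. Since $\int\nabla u_\pi\,\D\pi=0$, we have $\|\nabla u_\rho(0)\|\le\kappa R+\sd(\rho,\pi)$. By Theorem~\ref{thm:fp}, this is polynomially bounded over all iterates of the exact run, except with probability $\xi/4$.

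Now replace each exact sample by a call to the sampler at accuracy $(\eps/(\kappa dR))^C$, capped at $\sS$ queries. For large $C$, the two runs can be coupled to agree except with probability $\xi/2$. This gives the accuracy claimed in (b). In (a) and (c) we finish with the post-processing of Lemma~\ref{lem:repair}, which makes no queries.

\paragraph{Cost.}
The routine $\FP(n)$ costs $\mathcal O(T^2n+Tn\sS)=\Ot(\sS\kappa n)$, because $\sS\ge\kappa$. This proves (a). In Algorithm~\ref{alg:main}, $U$ remains independent of all the $a_\ell$ when the samples are inexact. So level $\ell$ is reached with probability at most $2^{1-\ell}$, and the expected cost is $\Ot(\sS\kappa Ln_0)$. This proves (b) and (c).\qed

\section{Construction for the Lower Bound}\label{app:lower}

We prove Theorem~\ref{thm:lower}. Notation in this appendix is local. The hard instances have the form
\begin{equation}\label{eq:hard}
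\F(\mu)=\int V_\omega\,\D\mu+g\Bigl(\int\Psi\,\D\mu\Bigr).
\end{equation}
The features $\Psi$ and the convex function $g$ are known to the algorithm. The potential $V_\omega$ contains hidden wells, each of which takes about $\kappa$ queries to find. The wells determine about $\kappa d$ feature means, which lie near a lattice of spacing about $\eps/\sqrt{\kappa d}$. The function $g$ reads the parities of these lattice coordinates and removes some mass from one corresponding orthant.

\subsection{The Instances}

\paragraph{Parameters.}
Let $b=2\lceil C_0\log(\kappa d/\eps)\rceil$ with $C_0$ large. We use freely that $b$ exceeds any given universal constant, and that $2^{-b/4}$ is below any given power of $\eps/(\kappa d)$. For large $C$, the hypothesis on $d$ implies $d\ge b^{26}$.

Let $n=2^r$ be the largest power of two not exceeding $\max\{4,\kappa/b^6\}$, and set
\[
m=\lfloor d/(3b)\rfloor,\qquad K=mn,\qquad\zeta=b^{-6},\qquad\lambda=b^{-4},\qquad\Delta=60\eps.
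\]
For total variation, let $I=2$. For $\KL$, let $I$ be the largest power of two not exceeding $\min\{n,\Delta^{-2}\}$. In both cases $2\le I\le n$ and $\varrho:=\Delta\sqrt I\le1$.

Split the coordinates of $\R^d$ into $m$ blocks $(x^j,y^j)\in\R^b\times\R^r$, one block $z\in\R^{\log_2I}$, and a remainder $z'$. Signs are taken coordinatewise, with $\sgn0=1$. Let $O_1,\dots,O_I$ be the partition of $\R^d$ according to $\sgn z$.

Fix a smooth even $\chi_1:\R\to[0,1]$ that vanishes near $0$ and equals $1$ outside $[-\frac12,\frac12]$. On $\R^k$, $k\le b$, put $\chi(x)=\prod_l\chi_1(kx_l)$. Then
\[
\gamma(\chi=1)\ge\tfrac12,\qquad\|\nabla\chi\|\le C'k^{3/2}\le b^2,\qquad\|\nabla^2\chi\|_{\rm op}\le C'k^3\le b^4.
\]
The product of $\chi(x)$ with any function of $\sgn x$ is smooth.

\paragraph{The potential.}
The hidden data are bits $\omega^j(a,a')\in\{0,1\}$, for $j\le m$, $a\in\{\pm1\}^b$ and $a'\in\{\pm1\}^r$. Define
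\begin{align*}
w^j(x,y)&=(1+\zeta n)^{\omega^j(\sgn x,\sgn y)\,\chi(x)\,\chi(\sqrt n\,y)},\\
V_\omega&=\frac{\|z\|^2+\|z'\|^2}2+\sum_{j=1}^m\Bigl(\frac{\|x^j\|^2+n\|y^j\|^2}2-\log w^j(x^j,y^j)\Bigr).
\end{align*}
The measure $\nu\propto e^{-V_\omega}$ is a product over blocks. Let $N^j(a)=\sum_{a'}\omega^j(a,a')$. The law of $x^j$ under $\nu$ is proportional to
\begin{equation}\label{eq:marginal}
\bigl(1+N^j(\sgn x)\,f(x)\bigr)\,\gamma(\D x),\qquad f(x)=\frac1n\int\bigl((1+\zeta n)^{\chi(x)\chi(y)}-1\bigr)\,\gamma(\D y).
\end{equation}
The function $f$ is even in each coordinate, lies in $[0,\zeta]$, and is at least $\zeta/2$ where $\chi=1$. Put $c_0=\int f\,\D\gamma$, $c_1=\int\chi f\,\D\gamma$ and $c_*=c_1/(1+c_0)\in[\zeta/8,\zeta]$. Define
\begin{equation}\label{eq:s}
s=\frac{2\Delta}{\lambda c_*\sqrt K},\qquad\text{so that}\qquad ns^2\le\frac{256\Delta^2b^{20}}m\le b^{-4}.
\end{equation}

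\paragraph{The features.}
Let $W_1,\dots,W_n$ be distinct non-constant Walsh characters of $\{\pm1\}^b$. The map $\Psi:\R^d\to\R^K\times\R^I$ has components
\[
\Psi_{jk}=\chi(x^j)\,W_k(\sgn x^j),\qquad\Psi_i=\sqrt I\,\chi(z)\,\mathbf 1_{O_i}-\frac1{\sqrt I}\int\chi\,\D\gamma.
\]
Its Jacobian is block diagonal, and $\Psi$ is $\sqrt n\,b^2$-Lipschitz.

\paragraph{The priors.}
Use the rows of a Hadamard matrix to choose $\sigma^1,\dots,\sigma^I\in\{0,1\}^n$ that differ pairwise in $n/2$ places. Under the prior $P_i$, let $\theta_{jk}=st_{jk}$, where the $t_{jk}$ are independent and $t_{jk}$ has the law of $\mathrm{Bin}(b,\frac12)-b/2$ conditioned to have parity $\sigma^i_k$. Both conditional laws are symmetric. They have the same moments of every order below $b$, since $\sum_t(-1)^t\binom bt q(t)=0$ for polynomials $q$ of degree below $b$.

Given $\theta$, the bits are independent, with
\[
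\mathbb P(\omega^j(a,a')=1)=\frac1n\Bigl(1+\Bigl[\sum_k\theta_{jk}W_k(a)\Bigr]\Bigr),
\]
where $[\cdot]$ denotes projection onto $[-\frac12,\frac12]$. By Hoeffding's inequality and \eqref{eq:s}, for any choice of parities,
\begin{equation}\label{eq:hoeffding}
\mathbb P\Bigl(\Bigl|\sum_k\theta_{jk}W_k(a)\Bigr|>\frac14\Bigr)\le2e^{-b^2/8}.
\end{equation}
The same holds if one term is omitted. Let $\Theta_i$ be the set of $\theta$ in the support of $P_i$ for which $|\sum_k\theta_{jk}W_k(a)|\le\frac14$ for all $j$ and $a$. If $\theta\in\Theta_i$ and $\theta'\in\Theta_{i'}$ with $i\ne i'$, the parities give $\|\theta-\theta'\|^2\ge s^2K/2$.

\paragraph{The convex function.}
For $\theta\in\Theta_i$, let $v_\theta=(\lambda c_*\theta,\Delta e_i)$, where $e_i$ is the $i$th basis vector of $\R^I$. Let $\mathcal K$ be the convex hull of all the $v_\theta$. By \eqref{eq:s}, every $v\in\mathcal K$ has $\|v\|\le(b+1)\Delta$. Define
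\[
h(\xi)=\max_{\theta\in\bigcup_i\Theta_i}\Bigl\{\langle v_\theta,\xi\rangle-\frac{\lambda c_*^2}4\|\theta\|^2\Bigr\},\qquad g(\xi)=\min_{\xi'}\bigl\{h(\xi')+\lambda\|\xi-\xi'\|^2\bigr\}.
\]
As a Moreau envelope, $g$ is convex with a $2\lambda$-Lipschitz gradient, and $\nabla g(\xi)=v$ exactly when $v\in\partial h(\xi-v/(2\lambda))$. In particular, $\nabla g$ takes values in $\mathcal K$. We claim that
\begin{equation}\label{eq:interp}
\nabla g(c_*\theta,0)=v_\theta\qquad\text{for }\theta\in\Theta_i.
\end{equation}
At the point $(c_*\theta,0)-v_\theta/(2\lambda)$, the affine piece of $h$ indexed by $\theta'\in\Theta_{i'}$ equals
\[
\frac{\lambda c_*^2}4\bigl(\|\theta\|^2-\|\theta-\theta'\|^2\bigr)-\frac{\Delta^2}{2\lambda}\,\mathbf 1\{i'=i\}.
\]
Since $\lambda c_*^2s^2K/8=\Delta^2/(2\lambda)$, this is maximal at $\theta'=\theta$, which proves \eqref{eq:interp}.

\paragraph{Good outcomes.}
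Under $P_i$, call $(\theta,\omega)$ \emph{good} if
\begin{equation}\label{eq:good}
\theta\in\Theta_i,\qquad\max_{j,a}N^j(a)\le b,\qquad\Bigl\|\int\Psi\,\D\nu-(c_*\theta,0)\Bigr\|\le\Delta.
\end{equation}
The first condition fails with probability at most $m2^{b+1}e^{-b^2/8}$. The second fails with probability at most $m2^b(3/2)^b/b!$.

For the third, $\int\Psi_i\,\D\nu=0$, and \eqref{eq:marginal} gives
\[
\int\Psi_{jk}\,\D\nu=\frac{c_1\,2^{-b}\sum_aN^j(a)W_k(a)}{1+c_0\,2^{-b}\sum_aN^j(a)}.
\]
Given $\theta\in\Theta_i$, the two averages over $a$ have means $\theta_{jk}$ and $1$, and variances at most $2^{1-b}$. By Chebyshev's inequality, all of them are within $2^{-b/4}$ of their means, except with probability $4K2^{-b/2}$. In that case the norm in \eqref{eq:good} is $\lesssim\sqrt K\,2^{-b/4}$, hence at most $\Delta$. Altogether, the outcome is good with probability at least $1-2^{-b/4}$.

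\subsection{Verification of the Assumptions}

\begin{lemma}\label{lem:valid}
For a good outcome, the functional \eqref{eq:hard} is convex and has $\beta\lesssim1+\kappa/b$ and $1/\alpha\lesssim1$. It has a stationary distribution $\pi$, whose second moment is $\lesssim d$.
\end{lemma}

After rescaling space by a universal constant, good instances therefore belong to the class in Theorem~\ref{thm:lower}.

\begin{proof}
Convexity is clear. We have $u_\mu=V_\omega+\langle v,\Psi\rangle$ with $v=\nabla g(\int\Psi\,\D\mu)\in\mathcal K$. By the definition of $\Theta_i$, the part of $\langle v,\Psi\rangle$ in block $j$ is $\chi(x^j)$ times a function of $\sgn x^j$ bounded by $\lambda$. The part in $z$ is, up to a constant, $\chi(z)$ times a function of $\sgn z$ bounded by $\varrho\le1$.

\emph{Smoothness.} It follows that $\|\nabla^2\langle v,\Psi\rangle\|_{\rm op}\lesssim1+\log^3I\lesssim n$. The Lipschitz constant of $\nabla u_\mu$ in $\mu$ is at most $2\lambda nb^4=2n$. Also,
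\[
\|\nabla^2V_\omega\|_{\rm op}\le n+4nb^4\log(1+\zeta n).
\]
This is $\lesssim1$ if $n=4$, and $\lesssim nb^5\le\kappa/b$ otherwise.

\emph{The LSI.} By tensorization and Holley--Stroock in each block, it suffices to treat the law $p$ of $(x^j,y^j)$ under $\nu$. By \eqref{eq:marginal} and $\zeta b\le1$, its marginal $p^x$ has LSI constant at most $2$. Each conditional $p^{y|x}$ has LSI constant at most $c=(1+\zeta n)/n\le1$. Furthermore, $\|\nabla_x\log w^j\|\le A:=b^2\log(1+\zeta n)$. Treating the cases $\zeta n\le1$ and $\zeta n>1$ separately gives $A^2c\le2\zeta b^6=2$.

Let $q$ be a smooth density and $\mathcal D=\int\KL(q^{y|x}\mm p^{y|x})\,\D q^x$. Then $\mathcal D\le\frac c2\FI(q\mm p)$. We have the identity
\[
\nabla\log\frac{q^x}{p^x}=\int\nabla_x\log\frac qp\,\D q^{y|x}+\int\nabla_x\log w^j\,\D(q^{y|x}-p^{y|x}).
\]
By Pinsker's inequality, $\FI(q^x\mm p^x)\le2\FI(q\mm p)+4A^2\mathcal D$. Hence
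\[
\KL(q\mm p)=\KL(q^x\mm p^x)+\mathcal D\le2\FI(q\mm p)+(4A^2+1)\mathcal D\lesssim\FI(q\mm p).
\]

\emph{The stationary distribution.} Let $\nu_v\propto e^{-\langle v,\Psi\rangle}\nu$. By Brouwer's theorem, the map $v\mapsto\nabla g(\int\Psi\,\D\nu_v)$ has a fixed point $v\in\mathcal K$, and $\pi=\nu_v$. Under $\pi$, the laws of $x^j$, $z$ and $z'$ are at most a constant times $\gamma$. Also $\E\|y^j\|^2\le(1+\zeta n)r/n\le b$. This bounds the second moment.
\end{proof}

\begin{lemma}\label{lem:deplete}
For a good outcome under $P_i$, we have $\pi(O_i)\le(1-\varrho/10)/I$.
\end{lemma}
\begin{proof}
Write $\pi=\nu_v$ as above. For $t\in[0,1]$, the measure $\nu_{tv}$ is a product over blocks, and the laws of $x^j$ and $z$ are at most a constant times $\gamma$. Each of the families $\{W_k(\sgn x)\}_k$ and $\{\sqrt I\,\mathbf 1_{O_l}\}_l$ is orthonormal under $\gamma$. So the covariance of $\Psi$ under $\nu_{tv}$ has operator norm $\lesssim1$.

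Differentiating in $t$ gives $\|\int\Psi\,\D(\pi-\nu)\|\lesssim\|v\|\lesssim b\Delta$. By \eqref{eq:interp} and \eqref{eq:good}, $\|v-v_\theta\|\lesssim\lambda b\Delta$, so $\|v-v_\theta\|\le\Delta/100$.

The last $I$ coordinates $v_1,\dots,v_I$ of $v$ thus satisfy $0.99\Delta\le v_i\le\Delta$, and $0\le v_l\le0.01\Delta$ for $l\ne i$. The mass $\pi(O_l)$ is proportional to $\phi(\sqrt I\,v_l)$, where $\phi(t)=\int e^{-t\chi}\,\D\gamma$. On $[0,1]$ we have $1-t\le\phi(t)\le1-t/4$. Hence $\pi(O_i)\le(1-\varrho/5)\,\pi(O_l)$ for every $l\ne i$, and
\[
\pi(O_i)\le\frac{1-\varrho/5}{I-\varrho/5}\le\frac{1-\varrho/10}I.\qedhere
\]
\end{proof}

\subsection{Indistinguishability}

Let $T_0=\lfloor n/(2s^2b^2)\rfloor$. By \eqref{eq:s} and $n\ge\kappa/(2b^6)$, we have $T_0\gtrsim\kappa^2d/(\eps^2b^{35})$. Abort the algorithm just before its cost would exceed $T_0$. Let $Q_i$ be the law of its result under $P_i$, where aborting counts as a separate result.

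\begin{lemma}\label{lem:indist}
$\TV(Q_i,Q_{i'})\le2^{-b/4}$ for all $i,i'$.
\end{lemma}
\begin{proof}
Whenever the algorithm uses a point, as an atom or for an evaluation, reveal the bit $\omega^j(\sgn x^j,\sgn y^j)$ for every $j$. These bits determine all oracle answers, since $g$ and $\Psi$ are fixed and $V_\omega(0)=0$. At most $T_0$ bits are revealed in each block.

Pass from $P_i$ to $P_{i'}$ by changing one parity at a time, say that of $t_{jk}$. Condition on the algorithm's randomness, on the other coordinates of $\theta$, and on the bits of the other blocks. By \eqref{eq:hoeffding}, except with probability $2^{-b}$, we have $|\sum_{k'\ne k}\theta_{jk'}W_{k'}(a)|\le\frac14$ for all $a$. Since $|\theta_{jk}|\le sb/2\le\frac14$, the projection in the definition of the bits is then inactive.

Take as reference the law with $\theta_{jk}=0$. Let $\omega_t$ be the $t$th distinct bit revealed in block $j$, let $a_t$ be its first argument, and let $p_t\in[\frac3{4n},\frac5{4n}]$ be its reference mean. The likelihood ratio of the revealed sequence is
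\[
\prod_{t=1}^{T_0}(1+\theta_{jk}\xi_t)=\sum_{l\ge0}\theta_{jk}^l\,E_l,\qquad\xi_t=\frac{W_k(a_t)}n\,\frac{\omega_t-p_t}{p_t(1-p_t)}.
\]
Here $\xi_t=0$ if fewer than $t$ bits are revealed, and $E_l$ is the $l$th elementary symmetric polynomial of the $\xi_t$.

Under the reference law, the $\xi_t$ are martingale differences with conditional variance at most $2/n$. Write $E_l^{(t)}$ for the polynomial in the first $t$ of them. The two terms in $E_l^{(t)}=E_l^{(t-1)}+\xi_tE_{l-1}^{(t-1)}$ are orthogonal. By induction, $\E E_l^2\le\binom{T_0}l(2/n)^l\le(2T_0/n)^l$.

The two laws of $\theta_{jk}$ have equal moments of order below $b$. The total variation distance between the two mixtures is therefore at most
\[
\sum_{l\ge b}(sb/2)^l\,(2T_0/n)^{l/2}\le2^{1-b}.
\]
Summing over at most $K$ changes of parity gives $3K2^{-b}\le2^{-b/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
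Consider a good outcome under $P_i$. By Lemma~\ref{lem:valid}, the algorithm is accurate on it. We claim that its output law satisfies
\[
\hat\mu(O_i)\le\pi(O_i)+3\eps/\sqrt I.
\]
For total variation this is immediate, as $I=2$. For $\KL$, comparison with the Hellinger distance gives $\sqrt{\hat\mu(O_i)}\le\sqrt{\pi(O_i)}+\eps$. The claim follows on squaring, since $\pi(O_i)\le1/I$ and $\eps\le1/\sqrt I$.

Now $3\eps/\sqrt I=\varrho/(20I)$, so Lemma~\ref{lem:deplete} gives $\hat\mu(O_i)\le(1-\varrho/20)/I$. Aborting can only lower this probability. Accounting for outcomes that are not good,
\[
Q_i(O_i)\le(1-\varrho/20)/I+2^{-b/4}.
\]
By Lemma~\ref{lem:indist}, the probability under $P_1$ of finishing within cost $T_0$ is
\[
\sum_{i=1}^IQ_1(O_i)\le1-\varrho/20+2I\,2^{-b/4}.
\]
Hence there is a good instance on which the cost exceeds $T_0$ with probability at least
\[
\varrho/20-3I\,2^{-b/4}\ge\varrho/60=\eps\sqrt I.
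\]
This is at least $\eps$ for total variation, and $\gtrsim\min\{\eps\sqrt\kappa,1\}/b^3$ for $\KL$. Since $T_0\gtrsim\kappa^2d/(\eps^2b^{35})$, the theorem follows.
\end{proof}

\end{document}
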